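\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\row}{Row}
\DeclareMathOperator{\cat}{Cat}
\DeclareMathOperator{\Camb}{Camb}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ddeg}{ddeg}
\newcommand{\NC}{\mathrm{NC}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bwo}{\mathbf{w}_\circ}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dfn}[1]{\emph{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Rowmotion on rational Cambrian lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that rowmotion on the rational Cambrian lattices of types $A$, $B$ and $D$ is conjugate to rowmotion on explicit distributive lattices. We deduce the conjecture of Stump, Thomas and Williams that these lattices are counted by the rational Catalan numbers. We also show that rowmotion, which is here a rational Kreweras complement, exhibits cyclic sieving and down-degree homomesy.
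\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The \dfn{rational Catalan numbers} are attached to a finite irreducible Coxeter group $W$ and a positive integer $p$ coprime to its Coxeter number $h$. If $W$ has rank $n$ and exponents $e_1,\dots,e_n$, then $\cat_p(W)$ is the value at $q=1$ of
\[
\cat_p(W;q)=\prod_{i=1}^n\frac{[\,p+(pe_i \bmod h)\,]_q}{[\,e_i+1\,]_q},
\qquad [a]_q=\frac{1-q^a}{1-q}.
\]
For Weyl groups, the residues $pe_i\bmod h$ are the exponents in some order.

When $p=mh+1$, these numbers count the elements of the \dfn{$m$-Cambrian lattices}, defined by Reading for $m=1$ (see~\cite{Rea}) and by Stump, Thomas and Williams~\cite{STW} in general. For a Coxeter element $c$, the $m$-Cambrian lattice consists of the $c$-sortable elements of the positive Artin monoid that lie below $\bwo^m$, where $\bwo$ is the lift of the longest element. These elements correspond to generalized noncrossing partitions~\cite{Arm}, so the lattice carries a \dfn{Kreweras complement}.

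Less is known for other $p$. In type $A$ there are rational noncrossing partitions built from lattice paths~\cite{ARW,BoRh,Bod}. Galashin, Lam, Trinh and Williams~\cite{GLTW} found distinguished subwords counted by $\cat_p(W)$ for every $W$. For Cambrian lattices, Stump, Thomas and Williams~\cite[Chapter~8]{STW} proposed, in the classical types, to replace $\bwo^m$ by a suitable initial segment $\bw_p$ of the word $c^\infty$. They conjectured that the sortable elements below $\bw_p$, and the corresponding noncrossing partitions, are counted by $\cat_p(W)$.

We write down these elements in our own conventions. Number the simple reflections along the Coxeter diagram, with the labeled edge or the fork at the end, and put $c=s_1\cdots s_n$.
\begin{itemize}
\item In types $B_n$, $D_n$ and $H_3$, let $\bw_p=(s_1\cdots s_n)^{(p-1)/2}$.
\item In type $I_2(h)$, let $\bw_p=s_1s_2s_1\cdots$, with $p-1$ letters.
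\item In type $A_n$, write $p=mh+r$ with $0<r<h$, put $\mu_j=\lfloor (r-j)h/r\rfloor$, and let
\[
\bw_p=(s_1\cdots s_{\mu_1})(s_1\cdots s_{\mu_2})\cdots(s_1\cdots s_{\mu_{r-1}})\,\bwo^m .
\]
\end{itemize}
All products are taken in the Artin monoid, and $\bw_{mh+1}=\bwo^m$. The \dfn{rational Cambrian lattice} $\Camb(\bw_p)$ is the lattice of $c$-sortable elements below $\bw_p$. Its cover relations have natural labels, and \dfn{rowmotion} $\row$ sends $x$ to the element whose lower labels are the upper labels of $x$. For $p=mh+1$ this is the Kreweras complement.

We prove the conjecture by determining the dynamics of rowmotion. The method comes from work of Adenbaum, Barnard, Ceballos, Chenevi\`ere, Defant, Hopkins, M\"uller, Rubey and Striker~\cite{ABC} on alt $\nu$-Tamari lattices. They slide part of a polyomino by one step, compensate by applying part of rowmotion, and repeat until the lattice is distributive. We do the same with words in the reflections of $W$, where sliding becomes conjugation by $c$.

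In type $A_n$, let $P_p$ be the poset of boxes of the Young diagram with row lengths $\lfloor jh/p\rfloor$ for $0<j<p$. In types $B_n$ and $D_n$, let $P_p=[k]\times Y$, where $k=(p-1)/2$ and $[k]$ is the chain $1<\dots<k$. Here $Y$ is an $n$-element chain in type $B_n$. In type $D_n$ it is an $(n-2)$-element chain with two incomparable elements added on top. We write $J(P)$ for the lattice of order ideals of $P$, and $\ddeg(x)$ for the number of lower covers of $x$.

\begin{theorem}\label{thm:main}
Let $W$ have type $A_n$, $B_n$ or $D_n$, and let $p$ be coprime to $h$. There is a bijection $\Phi\colon\Camb(\bw_p)\to J(P_p)$ such that:
\begin{itemize}
\item $\Phi\circ\row=\row\circ\,\Phi$;
\item $\sum_{x\in\mathcal O}\ddeg(x)=\sum_{x\in\mathcal O}\ddeg(\Phi(x))$ for every rowmotion orbit $\mathcal O$.
\end{itemize}
Moreover, $\ddeg$ has the same distribution on the two lattices.
\end{theorem}

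\begin{theorem}\label{thm:consequences}
Let $p$ be coprime to $h$. In types $A_n$, $B_n$, $D_n$, $H_3$ and $I_2(h)$, the lattice $\Camb(\bw_p)$ has $\cat_p(W)$ elements. In types $A_n$, $B_n$ and $D_n$, the following also hold.
\begin{enumerate}
\item The order of $\row$ divides $h+p-1$, and $\row^j$ has $\cat_p(W;e^{2\pi ij/(h+p-1)})$ fixed points for every $j$.
\item The average of $\ddeg$ on every rowmotion orbit is $n(p-1)/(h+p-1)$.
\end{enumerate}
\end{theorem}

For example, in type $D_5$ with $p=5$, the lattice $\Camb(\bw_5)$ has $27$ elements. They form rowmotion orbits of sizes $3$, $6$, $6$ and $12$, each with average down-degree $5/3$.

Together with~\cite[Theorem~1.1]{ABC}, Theorem~\ref{thm:main} shows that rowmotion has the same orbit structure on the rational Cambrian lattices of type $A$ as on the rational Tamari lattices. As a by-product, our proof of~(2) settles a conjecture of Defant and Lin~\cite[Conjecture~5.16]{DL} about the latter.

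Section~\ref{sec:words} defines rowmotion for words in reflections and recalls earlier work. Section~\ref{sec:camb} expresses rowmotion on $\Camb(\bw_p)$ in these terms. We prove Theorem~\ref{thm:main} in Section~\ref{sec:phi} and Theorem~\ref{thm:consequences} in Section~\ref{sec:rational}. Section~\ref{sec:future} discusses the cases that we do not treat.

\section{Reflection words and rowmotion}\label{sec:words}

\subsection{Definitions}

Let $M=nh/2$ be the number of reflections of $W$. A word in the reflections is \dfn{reduced} if no shorter such word has the same product. We write $u\le v$ if a reduced word for $u$ is a prefix of one for $v$, and we put $\NC=\{u:u\le c\}$. Every reflection lies in $\NC$. More generally, the reflections below a Coxeter element of a standard parabolic subgroup are exactly the reflections of that subgroup. See~\cite[Chapter~2]{Arm}.

For $\gamma\in\NC$, call a word \dfn{$\gamma$-reduced} if it is reduced and its product is at most $\gamma$. A letter can be moved through a word at the cost of conjugating it. Hence the $\gamma$-reduced words are exactly the subwords of the reduced words for $\gamma$, and we have the following fact.
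\begin{itemize}
\item[($*$)] Suppose that $AB$ is $\gamma$-reduced, where $A$ and $B$ have products $u$ and $v$. Then $x=u^{-1}\gamma v^{-1}$ lies in $\NC$, and $AUB$ is $\gamma$-reduced if and only if $U$ is $x$-reduced.
\end{itemize}

Let $T=t_1\cdots t_L$ be any word in the reflections. For $I\subseteq[L]$, let $\pi(I)$ be the product of the subword in positions $I$. Let $\Ind_\gamma(T)$ be the family of those $I$ for which this subword is $\gamma$-reduced. This family is closed under taking subsets, and we call its members \dfn{independent sets}. The \dfn{toggle} $\tau_i$ sends $I$ to $I\mathbin{\triangle}\{i\}$ if that set is independent, and fixes $I$ otherwise. We define
\[
\row_{T,\gamma}=\tau_L\circ\dots\circ\tau_1\colon\ \Ind_\gamma(T)\to\Ind_\gamma(T).
\]
When $\gamma=c$ we omit it from the notation.

Let $\mathcal A$ be the ring with $\ZZ$-basis $\NC$ in which $u*v=uv$ if reduced words for $u$ and $v$ concatenate to a $c$-reduced word, and $u*v=0$ otherwise. It is associative, since subwords of $c$-reduced words are $c$-reduced. Put
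\[
\langle T\rangle=(1+t_1)*\dots*(1+t_L)=\sum_{I\in\Ind(T)}\pi(I),
\qquad \zeta=\sum_{u\in\NC}u .
\]
A word $Z$ is \dfn{complete} if $\langle Z\rangle=\zeta$, that is, if each $u\in\NC$ has exactly one reduced word that is a subword of $Z$. A complete word contains each reflection once.

\begin{lemma}\label{lem:shift}
Every cyclic shift of a complete word is complete.
\end{lemma}

\begin{proof}
For a reflection $t$ we have $t*\zeta=\sum_{u\ge t}u=\zeta*t$ and $t*t=0$. So if $tV$ is complete, then
\begin{equation}\label{eq:delete}
\langle V\rangle=(1-t)*\zeta=\zeta*(1-t)=\sum_{u\not\ge t}u .
\end{equation}
Hence $\langle Vt\rangle=\zeta$.
\end{proof}

The next lemma computes rowmotion by moving a complete word through $T$.

\begin{lemma}\label{lem:window}
Let $Z$ be complete, let $T$ be the prefix of length $L$ of $Z^\infty=ZZ\cdots$, and let $\gamma\in\NC$. Let $\mathcal F_\gamma$ be the family of sets $F\subseteq[L+M]$ whose letters in $Z^\infty$ form a reduced word for $\gamma$. For $0\le a\le L$, put
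\[
I_a(F)=\{i: i\le a,\ i\in F\}\cup\{i: i>a,\ i+M\in F\}.
\]
Then each $I_a$ is a bijection $\mathcal F_\gamma\to\Ind_\gamma(T)$, and $I_L=\row_{T,\gamma}\circ I_0$.
\end{lemma}

\begin{proof}
The set $I_a(F)$ records the letters of $F$ outside the positions $a+1,\dots,a+M$, so it is independent. Conversely, take $I\in\Ind_\gamma(T)$, and let $u$ and $v$ be the products of its letters in positions $\le a$ and $>a$. To obtain a preimage of $I$ we must place a reduced word for $u^{-1}\gamma v^{-1}$ in positions $a+1,\dots,a+M$. These positions carry a complete word by Lemma~\ref{lem:shift}, so there is exactly one way to do this.

For $a\geq1$, the sets $I_a(F)$ and $I_{a-1}(F)$ agree outside $\{a\}$. They cannot both contain $a$, because positions $a$ and $a+M$ carry the same reflection and a reduced word has no repeated letter. Thus the permutation $I_a\circ I_{a-1}^{-1}$ changes only the membership of $a$, and it fixes no set containing $a$. It is therefore $\tau_a$.
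\end{proof}

\subsection{History}

Rowmotion on $J(P)$ sends an order ideal to the ideal generated by the minimal elements of its complement. Cameron and Fon-Der-Flaass~\cite{CF} wrote it as a product of toggles, and Striker and Williams~\cite{SW} introduced the technique of conjugating such products. Joseph~\cite{Jos} treated toggles of antichains. Descriptions of the Kreweras complement by flips or toggles appear in~\cite{STW,TW,EFG}, and Lemma~\ref{lem:window} is a variant of these. Cyclic sieving for Kreweras complements was studied in~\cite{BeRe,AST,KM} for $p\equiv1\pmod h$ and in~\cite{KS} for $p\equiv-1\pmod h$.

Complete words first arose as shelling orders of $\NC$~\cite{ABW}. Their relation to factorizations of the full twist in the pure braid group is studied in~\cite{DSW}; see also~\cite{DW}. The element $\zeta$ plays the role of the full twist here, but we do not use results about pure braids.

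\section{Rational Cambrian lattices}\label{sec:camb}

\subsection{Definition on sortable elements}

Order the positive Artin monoid of $W$ by left divisibility. The \dfn{$c$-sorting word} of an element is its lexicographically first occurrence as a subword of $c^\infty=(s_1\cdots s_n)^\infty$. The element is \dfn{$c$-sortable} if the sets of letters used in successive copies of $c$ decrease weakly.

Let $Q$ be a word obtained from the $c$-sorting word of $\bwo$ by commutations, and let $\psi(s)=w_\circ sw_\circ$. The word $Q\,\psi(Q)\,Q\,\psi(Q)\cdots$ agrees with $c^\infty$ up to commutations. We call an element $\bw$ \dfn{initial} if it is represented by a prefix of this word for some choice of $Q$. We write $\Camb(\bw)$ for the poset of $c$-sortable elements below $\bw$.

The \dfn{reflection sequence} of a word $a_1a_2\cdots$ in the simple reflections has $i$th letter $a_1\cdots a_{i-1}a_ia_{i-1}\cdots a_1$. Let $Z$ be the reflection sequence of $Q$. It is complete, by the shelling theorem of Athanasiadis, Brady and Watt~\cite{ABW}; see also~\cite[Chapter~4]{STW}. The reflection sequence of $Q\,\psi(Q)\cdots$ is $Z^\infty$. If $\bw$ is initial of length $L$, we let $T(\bw)$ be the prefix of $Z^\infty$ of length $L$.

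\subsection{Definition on factorizations}

We use the following description of the $m$-Cambrian lattice. In~\cite{STW}, positions in $Z^\infty$ are called colored reflections, and $C(x)$ is called the skip set of $x$.

\begin{theorem}[{Stump, Thomas and Williams~\cite[Chapters~4 and~6]{STW}}]\label{thm:STW}
The poset $\Camb(\bwo^m)$ is a lattice. There is a bijection $C$ from it to the family of subsets of $[(m+1)M]$ whose letters in $Z^\infty$ form a reduced word for $c$, with the following properties.
\begin{enumerate}
\item We have $x\lessdot y$ exactly when, for some $i$, we have $i\in C(x)$ and $i+M\in C(y)$, and the two sets agree outside $\{i,\dots,i+M\}$. Each $i\in C(x)$ with $i\le mM$ gives one upper cover of $x$, and each $i+M\in C(y)$ with $i\ge1$ gives one lower cover of $y$.
\item Suppose that $\bw$ is a prefix of $Q\,\psi(Q)\cdots$ of length $L\le mM$, with image $w\in W$. Then $C(\bw)$ consists of the first occurrences after position $L$ of the reflections $ws_1w^{-1},\dots,ws_nw^{-1}$.
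\end{enumerate}
\end{theorem}

Part (1) says that the covers are the increasing flips. Part (2) is the definition of the skip set, applied to an initial element. Commutations in $Q$ only rename positions.

\subsection{The edge labeling and rowmotion}

Label the cover relation in Theorem~\ref{thm:STW}(1) by $i$. For $x\in\Camb(\bw)$, let $\mathcal D(x)$ and $\mathcal U(x)$ be the sets of labels of its lower and upper covers in $\Camb(\bw)$. As in~\cite{TW}, but with the direction used in~\cite{ABC}, we define rowmotion by $\mathcal D(\row(x))=\mathcal U(x)$. The next proposition shows that this makes sense.

\begin{proposition}\label{prop:slow}
Let $\bw$ be initial and let $T=T(\bw)$. Then $\mathcal D$ and $\mathcal U$ are bijections $\Camb(\bw)\to\Ind(T)$, and $\mathcal U=\row_T\circ\mathcal D$. Thus $\mathcal D$ carries $\row$ to $\row_T$ and $\ddeg$ to cardinality.
\end{proposition}

\begin{proof}
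Let $L$ be the length of $\bw$, choose $m$ with $mM\ge L$, and identify $x\in\Camb(\bwo^m)$ with $C(x)$. By Theorem~\ref{thm:STW}(1), the family $\mathcal F_c$ of Lemma~\ref{lem:window} is an order ideal. Within this ideal, the lower labels of $F$ form the set $I_0(F)$ and the upper labels form the set $I_L(F)$. Since $I_L$ is a bijection, $\mathcal F_c$ has exactly one maximal element, namely its member contained in $\{L+1,\dots,L+M\}$. By Theorem~\ref{thm:STW}(2), this member is $C(\bw)$. So $\mathcal F_c=\Camb(\bw)$, and Lemma~\ref{lem:window} finishes the proof.
\end{proof}

\begin{example}
For $\bw=\bwo^m$, the members of $\mathcal F_c$ correspond to the factorizations $c=u_0u_1\cdots u_m$ in which reflection lengths add. Rowmotion sends $(u_0,\dots,u_m)$ to $(cu_mc^{-1},u_0,\dots,u_{m-1})$. This is the Kreweras complement.
\end{example}

\subsection{The classical types}\label{sec:fans}

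Let $K_0$ be the reflection sequence of $s_1\cdots s_n$, and let $K_i=c^iK_0c^{-i}$, conjugated letter by letter. We call these words \dfn{fans}. If $t$ is the $y$th letter of $K_0$, then $tc$ is obtained from $s_1\cdots s_n$ by deleting $s_y$. Therefore, for any reflection $t'$,
\begin{equation}\label{eq:pair}
tt'\text{ is $c$-reduced}\iff\text{the root of $t'$ has coefficient $0$ on the simple root }\alpha_y .
\end{equation}
Equivalently, the root of $t'$ is orthogonal to the $y$th fundamental weight.

Put $N=n+1$, $n$ or $n-1$ in type $A_n$, $B_n$ or $D_n$, respectively. Take orthonormal vectors $v_0,\dots,v_{N-1}$, and one more vector $z$ in type $D$. Extend the indices to $\ZZ$ by $v_{i+N}=v_i$ in type $A$, and by $v_{i+N}=-v_i$ in types $B$ and $D$. Let $(i,j)$ be the reflection with root $v_i-v_j$. For a sign $\varepsilon$, let $(i,\varepsilon)$ be the reflection with root $v_i-\varepsilon z$.

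The simple reflections are $s_i=(i-1,i)$ for $i<N$, followed by $(N-1,2N-1)$ in type $B$, and by $(N-1,+)$ and $(N-1,-)$ in type $D$. Then $cv_i=v_{i+1}$ and $cz=-z$. For $0<d<N$, define the \dfn{truncated fan}
\[
K(i,d)=(i,i+1)(i,i+2)\cdots(i,i+d).
\]
The fan $K_i$ is $K(i,N-1)$, followed by $(i,i+N)$ in type $B$, and by the two commuting letters $(i,\pm)$ in type $D$.

In types $B$ and $D$, the word $K_0\cdots K_{N-1}$ lists each reflection once. So we may take $Q=c^N$ and $Z=K_0\cdots K_{N-1}$. The element $(s_1\cdots s_n)^k$ is then initial, and its word $T$ consists of the first $k$ fans of $Z^\infty$.

In type $A$, the $c$-sorting word of $\bwo$ is $(s_1\cdots s_n)(s_1\cdots s_{n-1})\cdots(s_1)$. Let $n\ge\mu_1>\dots>\mu_l>0$. In the $i$th factor, the letters after $s_{\mu_i}$ commute with $s_1,\dots,s_{\mu_j}$ for all $j>i$. So $Q$ can be chosen to begin with $(s_1\cdots s_{\mu_1})\cdots(s_1\cdots s_{\mu_l})$. It follows that $\bw=(s_1\cdots s_{\mu_1})\cdots(s_1\cdots s_{\mu_l})\bwo^m$ is initial, with
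\begin{equation}\label{eq:typeA}
T(\bw)=Z^m\,K(0,\mu_1)K(1,\mu_2)\cdots K(l-1,\mu_l).
\end{equation}

\section{The rowmotion-intertwining bijection}\label{sec:phi}

Write $T\sim T'$ if both of the following hold:
\begin{itemize}
\item some bijection $\Ind(T)\to\Ind(T')$ intertwines rowmotion and preserves the sum of the cardinalities on each orbit;
\item $T$ and $T'$ have equally many independent sets of each cardinality.
\end{itemize}
For instance, $T\sim cTc^{-1}$. We give two further moves that preserve this relation. The first slides a prefix of the word. The second lets us bring the desired fans to the front.

\subsection{The map $\varphi$}

The following is our analogue of the intertwining map of~\cite[Section~4]{ABC}. Like that map, it is a partial rowmotion followed by a relabeling.

\begin{proposition}\label{prop:slide}
For any words $U$ and $V$, we have $UV\sim V(c^{-1}Uc)$.
\end{proposition}

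\begin{proof}
Put $T=UV$ and $T'=V(c^{-1}Uc)$. We have $c=uvx$ if and only if $c=vx(c^{-1}uc)$. So the evident matching of the positions of $T$ with those of $T'$ gives a bijection $\rho\colon\Ind(T)\to\Ind(T')$. It preserves cardinality and commutes with the individual toggles.

Let $\tau^U$ and $\tau^V$ apply the toggles of $U$ and of $V$ from left to right. Then $\row_T=\tau^V\tau^U$ and $\row_{T'}=\rho\,\tau^U\tau^V\rho^{-1}$. Hence $\varphi=\rho\circ\tau^U$ satisfies $\row_{T'}\circ\varphi=\varphi\circ\row_T$. Finally,
\[
|\varphi(I)|=|\row_T(I)\cap U|+|I\cap V|,
\]
where $U$ and $V$ stand for their sets of positions. Summing over an orbit gives the claim about cardinalities.
\end{proof}

\subsection{Exchanging factors}

Write $U\equiv U'$ if there is a bijection $\theta\colon\Ind(U)\to\Ind(U')$ that preserves $\pi$ and intertwines $\row_{U,\gamma}$ with $\row_{U',\gamma}$ for every $\gamma\in\NC$. This implies $U\sim U'$.

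\begin{lemma}\label{lem:context}
If $U\equiv U'$, then $AUB\equiv AU'B$ for all words $A$ and $B$.
\end{lemma}

\begin{proof}
Write a set of positions of $AUB$ as $(I_A,I_U,I_B)$, with $I_U\in\Ind(U)$. Whether it lies in $\Ind_\gamma(AUB)$ depends on $I_U$ only through $\pi(I_U)$. So $\mathrm{id}\times\theta\times\mathrm{id}$ is a $\pi$-preserving bijection that commutes with every toggle of $A$ and of $B$. For fixed $I_A$ and $I_B$, fact~($*$) shows that the toggles of $U$ compose to $\row_{U,x}$, where $x=\pi(I_A)^{-1}\gamma\,\pi(I_B)^{-1}$. The same holds for $U'$, and $\theta$ intertwines these two maps.
\end{proof}

\begin{lemma}\label{lem:exchange}
If $U$ is a prefix of a complete word and $\langle U\rangle=\langle U'\rangle$, then $U\equiv U'$.
\end{lemma}

\begin{proof}
Let $UV$ be complete. Then $U'V$ is complete too. The map $\pi$ is injective on $\Ind(U)$ and on $\Ind(U')$, with the same image, and this defines $\theta$.

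Let $I\in\Ind_\gamma(U)$. There are unique $J\in\Ind(U)$ and $H\in\Ind(V)$ that together form a reduced word for $\gamma\,\pi(I)^{-1}$. Lemma~\ref{lem:window}, applied with $Z=UV$ and $T=U$, says that $\row_{U,\gamma}(I)=J$. Now $\theta(J)$ and $H$ form a reduced word for $\gamma\,\pi(\theta(I))^{-1}$ in $U'V$. The same lemma then gives $\row_{U',\gamma}(\theta(I))=\theta(J)$.
\end{proof}

\begin{corollary}\label{cor:central}
If $Z$ and $Z'$ are complete, then $Z\equiv Z'$, and $UZ\equiv ZU$ for every word $U$.
\end{corollary}

\begin{proof}
The first claim is a case of Lemma~\ref{lem:exchange}. For the second, Lemma~\ref{lem:context} lets us assume that $U$ is a single letter $t$. Let $tV$ be a cyclic shift of $Z$. Both $tV$ and $Vt$ are complete, so $tZ\equiv tVt\equiv Zt$.
\end{proof}

\subsection{Exchanging fans}

\begin{proposition}\label{prop:fans}
In types $B$ and $D$, we have $K_iK_j\equiv K_jK_i$ for $0\le i<j<N$. In type $A$, we have $K(i,d)K(j,d')\equiv K(j,d')K(i,d)$ whenever $i<j$ and $j+d'\le i+d$.
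\end{proposition}

\begin{proof}
We first show that the two sides have the same image in $\mathcal A$. After conjugating by a power of $c$, we may assume that the fans are based at $0$ and $a$, where $0<a<N$.

Call an independent set \dfn{trivial} if each of its letters in one fan commutes with each of its letters in the other. The trivial sets contribute equally to both sides. To find the others, we apply~\eqref{eq:pair}. Up to scaling, the weight attached to $(0,\ell)$ is $v_0+\dots+v_{\ell-1}$, and the weight attached to $(0,\varepsilon)$ is $v_0+\dots+v_{N-1}-\varepsilon z$. So the $c$-reduced words formed by a letter of $K_0$ followed by a letter of $K_a$ are as follows:
\begin{itemize}
\item $(0,\ell)(a,j)$, if $j<\ell$, or if $\ell\le a$ and $j<N$, or if $\ell\le a$ and $j\ge N+\ell$;
\item $(0,\ell)(a,\varepsilon)$, if $\ell\le a$;
\item $(0,\varepsilon)(a,j)$, if $j<N$;
\item $(0,-\varepsilon)(a,\varepsilon)$.
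\end{itemize}
In type $A$ only the first item occurs, and there $j\le a+d'<N$. By~\eqref{eq:pair} again, an independent set has at most one letter in each fan, except that it may contain both letters $(i,\pm)$.

Note that $(N,j)=(0,j-N)$ and $(N,\varepsilon)=(0,-\varepsilon)$. The list shows that every nontrivial independent set of $K_0K_a$ appears in the first column of this table.
\[
\begin{array}{l|l|l|l}
K_0K_a & K_aK_0 & \text{range} & \text{types}\\ \hline
(0,a)(a,j) & (a,j)(0,j) & a<j<N & A,B,D\\
(N,j)(a,j) & (a,N)(N,j) & N<j<N+a & B,D\\
(0,a)(a,a+N) & (a,N)(N,2N) & & B\\
(0,a)(a,\varepsilon) & (a,\varepsilon)(0,\varepsilon) & \varepsilon=\pm & D\\
(N,\varepsilon)(a,\varepsilon) & (a,N)(N,\varepsilon) & \varepsilon=\pm & D\\
(0,a)(a,+)(a,-) & (a,N)(N,+)(N,-) & & D
\end{array}
\]
Every nontrivial independent set of $K_aK_0$ appears in the second column. In types $B$ and $D$, this follows on replacing $a$ by $N-a$ in the first column and conjugating by $c^a$. In type $A$, the word $(a,j)(0,\ell)$ is $c$-reduced exactly when $\ell<a$ or $\ell\ge j$, and it is nontrivial only for $\ell=j$. There, both words in the first row lie in the truncated fans exactly when $j\le a+d'$, because $a+d'\le d$.

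The two words in each row have the same length and the same product. In rows 1, 2, 4 and 5 this is the relation $(x\,y)(y\,w)=(y\,w)(x\,w)$ between transpositions. In rows 3 and 6, both products send $v_0\mapsto v_a\mapsto-v_0$, negate $z$ in type $D$, and fix the other basis vectors. So one word is $c$-reduced if and only if the other is, and the images in $\mathcal A$ agree.

By Lemma~\ref{lem:exchange}, it remains to show that the left side is a prefix of a complete word. In types $B$ and $D$, the elements $\langle K_i\rangle$ commute, so every ordering of $K_0,\dots,K_{N-1}$ is complete. In type $A$, Section~\ref{sec:fans} shows that $K(0,d)K(1,d-1)\cdots K(d-1,1)$ is a prefix of a complete word. The images of its factors commute, so some complete word begins with $K(0,d)K(a,d-a)$. This word begins with $K(0,d)K(a,d')$.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:main}}

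We first identify the words at which the sliding stops. Index the letters of $K_0$ by the poset $Y$ of Section~\ref{sec:intro}, taking $Y$ to be an $n$-element chain in type $A$.

\begin{lemma}\label{lem:distributive}
In types $B$ and $D$, let $T=K_0^k$ and $P=[k]\times Y$. In type $A$, let $T=K(0,\lambda_1)\cdots K(0,\lambda_k)$, where $n\ge\lambda_1\ge\dots\ge\lambda_k>0$, and let $P\subseteq[k]\times Y$ be the Young diagram of $\lambda$. Then $\Ind(T)$ is the set of antichains of $P$. The map sending an antichain to the order ideal it generates carries $\row_T$ to $\row$, and cardinality to $\ddeg$.
\end{lemma}

\begin{proof}
Identify the $y$th letter of the $j$th factor with $(j,y)\in P$. The positions of $T$ then form a linear extension of $P$. The root of the letter of $K_0$ indexed by $y'$ has support $\{y:y\le y'\}$. By~\eqref{eq:pair}, two positions form an independent set exactly when they are incomparable in $P$. So independent sets are antichains.

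Conversely, the letters of an antichain form a subword of the reverse of $K_0$, up to exchanging the commuting letters $(0,\pm)$. The reverse of $K_0$ is a reduced word for $c$, so antichains are independent.

Now apply the toggles to an antichain $I$. An element $x$ belongs to the result exactly when $x$ is not weakly below an element of $I$ and no smaller element belongs to the result. So the result is the set of minimal elements outside the ideal generated by $I$, as in~\cite{Jos}. Lastly, the lower covers of an ideal correspond to its maximal elements.
\end{proof}

\begin{lemma}\label{lem:nested}
In type $A$, let $Z$ be complete, and suppose that $[x_1,x_1+\lambda_1]\supseteq\dots\supseteq[x_l,x_l+\lambda_l]$, where $0<\lambda_i<N$. Then, for all $m\ge0$,
\[
Z^mK(x_1,\lambda_1)\cdots K(x_l,\lambda_l)\sim Z^mK(0,\lambda_1)\cdots K(0,\lambda_l).
\]
\end{lemma}

\begin{proof}
We use induction on $\sum_i(x_i-x_1)$. If all the $x_i$ are equal, conjugate by $c^{-x_1}$ and apply Corollary~\ref{cor:central}. Otherwise choose $j$ with $x_j<x_{j+1}$. Let $V$ be the product of the first $j$ truncated fans and $U$ the product of the others. By Proposition~\ref{prop:fans}, each factor of $U$ can be exchanged with each factor of $V$. Using Lemma~\ref{lem:context}, Corollary~\ref{cor:central} and Proposition~\ref{prop:slide}, we obtain
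\[
Z^mVU\equiv UZ^mV\sim Z^mV(c^{-1}Uc).
\]
This lowers each of $x_{j+1},\dots,x_l$ by one, and the intervals remain nested.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:slow}, it suffices to show that $T(\bw_p)\sim T$, where $T$ is the word of Lemma~\ref{lem:distributive} for $P=P_p$.

In types $B$ and $D$, the word $T(\bw_p)$ is a product of $k$ fans $K_i$ with $0\le i<N$. Proposition~\ref{prop:fans} and Lemma~\ref{lem:context} let us bring any fan with $i>0$ to the front. Proposition~\ref{prop:slide} then replaces it by a copy of $K_{i-1}$ at the end. Repeating this gives $T(\bw_p)\sim K_0^k$.

In type $A$, the numbers $\mu_j$ decrease strictly because $h>r$. So $T(\bw_p)$ has the form~\eqref{eq:typeA}, and the intervals $[j-1,j-1+\mu_j]$ are nested. Put $R_d=K(n-d,d)$. Two applications of Lemma~\ref{lem:nested} give
\[
T(\bw_p)\sim Z^mR_{\mu_1}\cdots R_{\mu_{r-1}} .
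\]
The word $R_nR_{n-1}\cdots R_1$ is the reflection sequence of the $c$-sorting word of $\bwo$, so it may replace $Z$. Any two of the $R_d$ can be exchanged, by Proposition~\ref{prop:fans}. Let $\lambda$ be the partition whose parts are the $\mu_j$ together with $m$ copies of each of $1,\dots,n$. Sorting the factors and applying Lemma~\ref{lem:nested} once more, we get
\[
T(\bw_p)\sim R_{\lambda_1}R_{\lambda_2}\cdots\sim K(0,\lambda_1)K(0,\lambda_2)\cdots .
\]
For $1\le d\le n$, the number of parts of $\lambda$ that are at least $d$ is
\[
m(h-d)+r-\lceil dr/h\rceil=p-\lceil dp/h\rceil .
\]
This is also the number of $j$ with $0<j<p$ and $\lfloor jh/p\rfloor\ge d$. Hence the Young diagram of $\lambda$ is $P_p$.
\end{proof}

\begin{example}
In type $A_4$ with $p=7$, we have $\bw_7=s_1s_2\bwo$. The proof replaces $ZK(0,2)$ by $K(0,4)K(1,3)K(2,2)K(2,2)K(3,1)$, and then slides every factor to $0$. The resulting shape $(4,3,2,2,1)$ has $66=\cat_7(A_4)$ order ideals.
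\end{example}

\begin{remark}
The proof applies to $(s_1\cdots s_n)^k$ for every $k$ in types $B$ and $D$. In type $A$ it applies to every element as in~\eqref{eq:typeA}, with the Young diagram of $\lambda$ in place of $P_p$. Our results also hold for the opposite Coxeter element $s_n\cdots s_1$. In type $A$ this follows from the diagram automorphism. For $(s_n\cdots s_1)^k$, the word $T$ is reversed and conjugated by a power of $c$, which preserves the independent sets and inverts rowmotion.
\end{remark}

\section{Rational Catalan combinatorics}\label{sec:rational}

We now prove Theorem~\ref{thm:consequences}. In types $B$ and $D$ we have $h=2N$, and we continue to write $p=2k+1$.

\subsection{Enumeration}

\begin{theorem}\label{thm:narayana}
The number of elements of $\Camb(\bw_p)$ with exactly $i$ lower covers is
\[
\frac1h\binom h{i+1}\binom{p-1}i,\qquad
\binom ni\binom ki,\qquad
\binom ni\binom ki+\binom{n-2}{i-2}\binom{k+1}i
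\]
in types $A_n$, $B_n$ and $D_n$, respectively. In each case $|\Camb(\bw_p)|=\cat_p(W)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}, we may count the $i$-element antichains of $P_p$. In type $A$ they correspond to rational Dyck paths with $i$ valleys, which are counted by the rational Narayana numbers~\cite{ARW}. In type $B$ an antichain is determined by its two projections, which are arbitrary $i$-element sets.

In type $D$, we sort the antichains by how many of the two maximal elements of $Y$ they use. This gives
\[
\binom{n-2}i\binom ki+2\binom{n-2}{i-1}\binom ki+\binom{n-2}{i-2}\left(2\binom ki+\binom k{i-1}\right),
\]
which simplifies to the stated formula. By Vandermonde's identity, the three totals are $\frac1h\binom{h+p-1}{h-1}$, $\binom{n+k}n$ and $\frac{n+2k}n\binom{n+k-1}k$. These are the numbers $\cat_p(W)$.
\end{proof}

\begin{proposition}
In types $I_2(h)$ and $H_3$, we have $|\Camb(\bw_p)|=\cat_p(W)$.
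\end{proposition}

\begin{proof}
Write $p=mh+r$ with $0<r<h$. We count $\Ind(T(\bw_p))$.

In type $I_2(h)$, two letters $t_i,t_j$ have product $c$ exactly when $j\equiv i-1\pmod h$. So the count is
\[
1+(p-1)+\sum_{a=1}^m(p-ah)=\frac{(p+r)(p+h-r)}{2h}=\cat_p(W).
\]

In type $H_3$, we have $Z=K_0\cdots K_4$ and $T(\bw_p)=Z^mU$, where $U=K_0\cdots K_{l-1}$ and $l=(r-1)/2\in\{0,1,3,4\}$. By~($*$), a set $I\in\Ind(U)$ has $|\Ind_x(Z^m)|$ extensions to $Z^mU$, where $x=c\,\pi(I)^{-1}$. This is the $m$th Fuss--Catalan number of the parabolic subgroup with Coxeter element $x$; see~\cite[Chapter~3]{Arm}.

The empty set therefore contributes $(m+1)(5m+1)(5m+3)/3$. The three letters of a fan give subgroups of types $I_2(5)$, $A_1\times A_1$ and $A_2$, which together contribute $(m+1)(5m+3)$. Each independent pair contributes $m+1$. There is no independent triple, since by~\eqref{eq:delete} the subword of $Z$ for $c$ uses the last letter.

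It remains to count pairs. By~\eqref{eq:pair}, no pair lies in a single fan, and the number of pairs in $K_iK_{i+j}$ is the number of zero coefficients in the roots of $K_j$. With $\phi$ the golden ratio, these roots are
\begin{align*}
K_1&:\ (0,1,0),\ (\phi,\phi^2,\phi),\ (1,\phi^2,\phi);\\
K_2&:\ (\phi,\phi,\phi),\ (\phi,2\phi,\phi^2),\ (\phi,\phi^2,\phi^2);\\
K_3&:\ (0,\phi,1),\ (1,\phi^2,\phi^2),\ (0,\phi,\phi).
\end{align*}
So $U$ has $0,0,4,8$ independent pairs for $l=0,1,3,4$. The total is $(m+1)/3$ times
\[
(5m+1)(5m+3),\quad(5m+3)(5m+4),\quad(5m+6)(5m+7),\quad(5m+7)(5m+9),
\]
respectively. The exponents are $1,5,9$, so this equals $\cat_p(W)$ in each case.
\end{proof}

\subsection{Cyclic sieving}

We change the order of the toggles on $J(P_p)$, following~\cite{SW}. For $x\in P$, the \dfn{ideal toggle} at $x$ adds or removes $x$ when the result is an order ideal. A \dfn{height function} is a map $H\colon P\to\ZZ$ that changes by $\pm1$ along each cover relation. Let $\partial_H$ apply all ideal toggles in order of increasing $H$. We call one application of $\partial_H$ a \dfn{sweep}, and a toggle that enlarges the ideal an \dfn{addition}.

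\begin{lemma}\label{lem:height}
Let $P$ be a connected ranked poset with a height function $H$. Then $\partial_H$ is conjugate to $\row$. The sum of $\ddeg$ over a rowmotion orbit equals the number of additions made in going once around the corresponding orbit of $\partial_H$.
\end{lemma}

\begin{proof}
If $H$ is the negative of the rank, then $\partial_H=\row$ by~\cite{CF}. In that case a sweep starting at $I$ adds exactly the minimal elements of $P\setminus I$, so it makes $\ddeg(\row(I))$ additions.

Toggles at elements not joined by a cover do not affect each other. So raising $H$ by $2$ at a local minimum moves one toggle from the start of the sweep to its end. This conjugates $\partial_H$ and preserves the number of additions around each orbit.

Any two height functions $H,H'$ are related by such moves and by adding a constant. Indeed, we may assume that $H\le H'$ and $H\equiv H'\pmod2$. Among the $x$ with $H(x)<H'(x)$, one that minimizes $H$ is a local minimum of $H$, and we can raise it.
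\end{proof}

In type $A$, let $\{a,b\}=\{h,p\}$ with $a<b$. The order ideals of $P_p$ correspond to \dfn{rational Dyck paths}. These have $a$ north steps and $b$ east steps, and all their levels are nonnegative. Here the \dfn{level} $\ell_i$ after $i$ steps starts at $\ell_0=0$, rises by $b$ at a north step, and falls by $a$ at an east step. \dfn{Promotion} exchanges steps $i$ and $i+1$ whenever the result is a Dyck path, for $i=1,\dots,a+b-1$ in turn. It has the form $\partial_H$, where $H$ is constant on the diagonals of the Young diagram.

If step $i$ is a north step, attach to it the block
\[
\{j\ge i:\ \ell_j=\min(\ell_i,\dots,\ell_j)>\ell_{i-1}\}.
\]
We use two known results. By Armstrong, Rhoades and Williams~\cite[Section~5]{ARW}, these $a$ blocks form a noncrossing partition of $[a+b-1]$ that determines the path, and promotion rotates this partition by one step. By Bodnar and Rhoades~\cite[Theorem~5.4]{BoRh}, rotation by $j$ steps fixes $\cat_p(W;e^{2\pi ij/(a+b-1)})$ of these partitions.

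For types $B$ and $D$, put $g=N+k$, so that $h+p-1=2g$. The following model uses the increasing labelings of~\cite{DPS,DSV}. It is classical for rectangles, and the three-element fork $Y$ is studied in~\cite{PlR}.

\begin{lemma}\label{lem:subsets}
In types $B$ and $D$, there is a height function $H$ for which $\partial_H$ is isomorphic to the following action.
\begin{itemize}
\item On the $N$-element subsets $A$ of $\ZZ/g\ZZ$, it acts by $A\mapsto A-1$.
\item In type $D$ it also acts on pairs $(A,\varepsilon)$, where $|A|=N+1=n$ and $\varepsilon$ is a sign. It replaces $A$ by $A-1$, and it changes the sign exactly when $1\in A$.
\end{itemize}
A sweep makes $n$ additions if $1\notin A$. If $1\in A$, it makes no addition in the first case and one in the second.
\end{lemma}

\begin{proof}
Give $Y$ the ranks $1,\dots,N$. Encode an ideal $I$ by
\[
f(y)=\operatorname{rk}(y)+k-|\{j:(j,y)\in I\}|.
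\]
This is a bijection onto the strictly increasing maps $f\colon Y\to[g]$. Such a map is determined by its image $A$, unless $Y$ has two maximal elements and they have different labels. In that case $|A|=N+1$, and we record by a sign which of the two has the smaller label.

Take $H(j,y)=\operatorname{rk}(y)+k-j$, and let $\sigma_v$ be the product of the toggles of height $v$. These toggles switch labels between $v$ and $v+1$ wherever $f$ stays strictly increasing. If just one of these labels occurs, $\sigma_v$ replaces it by the other. If both occur, $\sigma_v$ does nothing, unless they label the two maximal elements, in which case it exchanges them. So $\sigma_v$ acts on the image as the transposition of $v$ and $v+1$, and $\partial_H=\sigma_{g-1}\cdots\sigma_1$ sends $A$ to $A-1$.

An addition is a decrease of one label. If $1\notin A$, then $v$ is absent when $\sigma_v$ is applied. So each of the $n$ labels decreases once, and the sign is unchanged. If $1\in A$, then $v$ is present when $\sigma_v$ is applied. A label then decreases only when the two maximal elements exchange their labels. This happens exactly when $|A|=N+1$ and $v+1=\max A$.
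\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:consequences}(1)]
By Theorem~\ref{thm:main} and Lemma~\ref{lem:height}, we may work with $\partial_H$. In type $A$, the claim follows from the two results quoted above, as in~\cite[Theorem~5.1]{ABC}.

In types $B$ and $D$, Lemma~\ref{lem:subsets} shows that $\partial_H^{2g}$ is the identity. Let $q=e^{\pi ij/g}$. By~\cite{RSW}, rotation by $j$ steps fixes $\binom gd_{q^2}$ of the $d$-element subsets of $\ZZ/g\ZZ$. This proves the claim in type $B$, where $\cat_p(W;q)=\binom gN_{q^2}$.

In type $D$, we have the polynomial identity
\[
\cat_p(W;q)=\frac{[2k+n]_q}{[n]_q}\binom gN_{q^2}=\binom gN_{q^2}+(q^n+q^{2n})\binom gn_{q^2}.
\]
The first term counts the fixed unsigned subsets. If rotation by $j$ steps fixes no $n$-element subset, the second term vanishes, as required. Otherwise, let $A$ be such a subset. During $j$ sweeps, exactly $jn/g$ elements of $A$ pass through position $1$. So $jn/g$ is an integer, and the sign is multiplied by $(-1)^{jn/g}=q^n$. Thus $A$ contributes $1+q^n=q^n+q^{2n}$ fixed points.
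\end{proof}

\subsection{Homomesy}

\begin{proof}[Proof of Theorem~\ref{thm:consequences}(2)]
By Theorem~\ref{thm:main} and Lemma~\ref{lem:height}, we must find the average number of additions per sweep.

In types $B$ and $D$, consider $g$ consecutive sweeps and apply Lemma~\ref{lem:subsets}. If $|A|=N$, they make $nk$ additions. If $|A|=N+1=n$, they make $n(k-1)+n=nk$ additions. The average is $nk/g=n(p-1)/(h+p-1)$. For rectangles this recovers a theorem of Propp and Roby~\cite{PrR}.

In type $A$, additions and removals are equally frequent around an orbit. So we may count the exchanges that raise the path. Let $j>1$ be the first index with $\ell_j<b$. Then $j\le a+b-1$, because $\ell_{a+b-1}=a$, and $j$ is the second element of the block containing $1$.

Promotion begins by carrying the first north step to the right. Moving it past step $i+1$ creates the level $\ell_{i+1}-b$, so it stops just before step $j$, which is an east step. That east step is then carried to the end, and it raises the path once for each north step after step $j$. The north steps among steps $2,\dots,j-1$ start at level at least $b$, so they correspond to the blocks lying strictly between $1$ and $j$.

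For a point $v$, let $\beta(v)$ be the number of blocks lying cyclically between $v$ and the next element of its block. We have shown that a sweep raises the path $a-1-\beta(1)$ times. During $a+b-1$ sweeps, each point takes the place of $1$ once. Since the partition is noncrossing, the values of $\beta$ on any one block sum to $a-1$. The total is therefore
\[
(a+b-1)(a-1)-a(a-1)=(a-1)(b-1)=n(p-1).\qedhere
\]
\end{proof}

\begin{remark}
The last computation takes place on the distributive lattice of rational Dyck paths. By~\cite[Theorem~1.1]{ABC}, it gives the same average on every rational alt Tamari lattice. This proves~\cite[Conjecture~5.16]{DL} and its extension~\cite[Conjecture~5.3]{ABC}.
\end{remark}

\section{Future directions}\label{sec:future}

\subsection{Other types}

We have not treated $E_6$, $E_7$, $E_8$, $F_4$ or $H_4$, and powers of $c$ do not suffice in general. In type $F_4$, criterion~\eqref{eq:pair} shows that $K_0K_1$ has $15$ independent sets, whereas $\cat_5(F_4)=10$. The word $K_0K_2$ does have $10$ independent sets, but it does not come from an initial element. Is there, for every Weyl group and every $p$ coprime to $h$, a reflection word whose independent sets satisfy the conclusions of Theorem~\ref{thm:consequences}?

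\subsection{Other Coxeter elements}

Propositions~\ref{prop:slow} and~\ref{prop:slide} and Lemma~\ref{lem:exchange} hold for every Coxeter element. Our choice of $c$ enters only through the fans. It would be interesting to classify the initial elements $\bw$, for arbitrary $c$, for which these moves turn $T(\bw)$ into a word whose independent sets are the antichains of a poset.

\begin{thebibliography}{99}

\bibitem{ABC} B.~Adenbaum, E.~Barnard, C.~Ceballos, C.~Chenevi\`ere, C.~Defant, S.~Hopkins, M.~M\"uller, M.~Rubey and J.~Striker, \emph{Invariance of rowmotion for variants of the Tamari lattice}, arXiv:2609.12983.

\bibitem{Arm} D.~Armstrong, \emph{Generalized noncrossing partitions and combinatorics of Coxeter groups}, Mem. Amer. Math. Soc. 202 (2009), no.~949.

\bibitem{ARW} D.~Armstrong, B.~Rhoades and N.~Williams, \emph{Rational associahedra and noncrossing partitions}, Electron. J. Combin. 20(3) (2013), Paper~54.

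\bibitem{AST} D.~Armstrong, C.~Stump and H.~Thomas, \emph{A uniform bijection between nonnesting and noncrossing partitions}, Trans. Amer. Math. Soc. 365 (2013), 4121--4151.

\bibitem{ABW} C.~A.~Athanasiadis, T.~Brady and C.~Watt, \emph{Shellability of noncrossing partition lattices}, Proc. Amer. Math. Soc. 135 (2007), 939--949.

\bibitem{BeRe} D.~Bessis and V.~Reiner, \emph{Cyclic sieving of noncrossing partitions for complex reflection groups}, Ann. Comb. 15 (2011), 197--222.

\bibitem{Bod} M.~Bodnar, \emph{Rational noncrossing partitions for all coprime pairs}, J. Comb. 10 (2019); arXiv:1701.07198.

\bibitem{BoRh} M.~Bodnar and B.~Rhoades, \emph{Cyclic sieving and rational Catalan theory}, Electron. J. Combin. 23(2) (2016), Paper~2.4.

\bibitem{CF} P.~J.~Cameron and D.~G.~Fon-Der-Flaass, \emph{Orbits of antichains revisited}, European J. Combin. 16 (1995), 545--554.

\bibitem{DL} C.~Defant and J.~Lin, \emph{Rowmotion on $m$-Tamari and biCambrian lattices}, Comb. Theory 4(1) (2024), Paper~15.

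\bibitem{DSW} C.~Defant, M.~Sherman-Bennett and N.~Williams, \emph{Permutahedron triangulations via total linear stability and the dual braid group}, arXiv:2509.11497.

\bibitem{DW} C.~Defant and N.~Williams, \emph{Noncrossing combinatorics, the full twist, and decategorification of knot invariants}, arXiv:2608.06225.

\bibitem{DPS} K.~Dilks, O.~Pechenik and J.~Striker, \emph{Resonance in orbits of plane partitions and increasing tableaux}, J. Combin. Theory Ser. A 148 (2017), 244--274.

\bibitem{DSV} K.~Dilks, J.~Striker and C.~Vorland, \emph{Rowmotion and increasing labeling promotion}, J. Combin. Theory Ser. A 164 (2019), 72--108.

\bibitem{EFG} D.~Einstein, M.~Farber, E.~Gunawan, M.~Joseph, M.~Macauley, J.~Propp and S.~Rubinstein-Salzedo, \emph{Noncrossing partitions, toggles, and homomesies}, arXiv:1510.06362.

\bibitem{GLTW} P.~Galashin, T.~Lam, M.-T.~Trinh and N.~Williams, \emph{Rational noncrossing Coxeter--Catalan combinatorics}, arXiv:2208.00121.

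\bibitem{Jos} M.~Joseph, \emph{Antichain toggling and rowmotion}, Electron. J. Combin. 26(1) (2019), Paper~1.29.

\bibitem{KM} C.~Krattenthaler and T.~W.~M\"uller, \emph{Cyclic sieving for generalised non-crossing partitions associated with complex reflection groups of exceptional type}, in: Advances in Combinatorics, Springer, 2013.

\bibitem{KS} C.~Krattenthaler and C.~Stump, \emph{Positive $m$-divisible non-crossing partitions and their Kreweras maps}, arXiv:2506.14996.

\bibitem{PlR} M.~Plante and T.~Roby, \emph{Rowmotion on the chain of V's poset and whirling dynamics}, preprint, 2024.

\bibitem{PrR} J.~Propp and T.~Roby, \emph{Homomesy in products of two chains}, Electron. J. Combin. 22(3) (2015), Paper~3.4.

\bibitem{Rea} N.~Reading, \emph{Clusters, Coxeter-sortable elements and noncrossing partitions}, Trans. Amer. Math. Soc. 359 (2007), 5931--5958.

\bibitem{RSW} V.~Reiner, D.~Stanton and D.~White, \emph{The cyclic sieving phenomenon}, J. Combin. Theory Ser. A 108 (2004), 17--50.

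\bibitem{SW} J.~Striker and N.~Williams, \emph{Promotion and rowmotion}, European J. Combin. 33 (2012), 1919--1942.

\bibitem{STW} C.~Stump, H.~Thomas and N.~Williams, \emph{Cataland: why the Fu\ss?}, Mem. Amer. Math. Soc. 305 (2025), no.~1535. Chapter numbers refer to arXiv:1503.00710.

\bibitem{TW} H.~Thomas and N.~Williams, \emph{Rowmotion in slow motion}, Proc. Lond. Math. Soc. 119 (2019), 1149--1178.

\end{thebibliography}

\end{document}
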